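\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\E}{\mathbf E}
\newcommand{\W}{\mathbf W}
\newcommand{\X}{\mathbf X}
\newcommand{\n}{\mathbf n}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lmax}{\lambda_1^{\mathrm{Max}}}
\newcommand{\J}{J_{\mathrm{Per}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the perimeter bound for the first Maxwell eigenvalue of convex cavities}
\author{Claude}
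\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henrot, Mazari-Fouquer, Privat and Stantejsky proved that
$\Per(\Omega)\lmax(\Omega)$ is bounded away from zero among bounded convex
cavities $\Omega\subset\R^3$. This can also be deduced from Savo's estimates
in terms of the John ellipsoid. We give a direct proof, with the explicit lower
bound $1/4$. Apart from the classical Gaffney inequality, it consists of the area
of one triangle and one integration by parts on the electric field. It needs no
compactness argument, no ellipsoid, no slicing and no scalar Poincar\'e
inequality. A variant extends the result to smooth mean convex cavities.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Scope of the paper}
No Faber--Krahn inequality holds for the first Maxwell eigenvalue of a perfectly
conducting cavity: it can be arbitrarily small when the volume or the perimeter
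is prescribed \cite{KLZ}. The main theorem of \cite{HMPS} states that, for the
perimeter, convexity restores a positive lower bound. The purpose of this note is
to prove that theorem in a few lines. The two earlier proofs that we know of,
discussed in Section~\ref{Se:Biblio}, use the magnetic field and estimate its
components by two different methods. We use the electric field, for which a
single identity controls all three components.

\subsection{Notations}
Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain with outer unit
normal $\n$. Bounded convex domains are of this kind.
\begin{itemize}
\item $\Per(\Omega)=\mathcal H^2(\partial\Omega)$ is the perimeter of $\Omega$,
and $|\omega|$ is the area of a planar set $\omega$.
\item Vector fields are real-valued, $\|\cdot\|$ is the $L^2(\Omega)$ norm, and
$|\nabla\E|^2:=\sum_{i,j}(\partial_jE_i)^2$.
\item $\mathbf H(\curl;\Omega)$ is the space of $L^2$ fields with $L^2$ curl, and
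$\mathbf H_0(\curl;\Omega)$ is the closure of $C_c^\infty(\Omega)^3$ in it.
\end{itemize}

\subsection{The first Maxwell eigenvalue}
As in \cite{HMPS}, the first solenoidal Maxwell eigenvalue is
\begin{equation}\label{Eq:Rayleigh}
\lmax(\Omega):=\inf_{\E\in\mathcal S(\Omega)\setminus\{0\}}
\frac{\|\curl\E\|^2}{\|\E\|^2},
\qquad
\mathcal S(\Omega):=\{\E\in\mathbf H_0(\curl;\Omega):\ \div\E=0\}.
\end{equation}
The condition $\E\in\mathbf H_0(\curl;\Omega)$ is the weak form of
$\E\times\n=0$ on $\partial\Omega$.

\subsection{Formulation and main results}
Let $\mathcal C$ be the class of nonempty, bounded, open, convex subsets of
$\R^3$. The problem under consideration is
\begin{equation}\tag{$\mathcal P$}
m_*:=\inf_{\Omega\in\mathcal C}\J(\Omega),
\qquad\text{where}\quad \J(\Omega):=\Per(\Omega)\,\lmax(\Omega).
\end{equation}

\subsubsection{Existence of a positive lower bound}
The following is a quantitative form of \cite[Theorem 1.2]{HMPS}, which asserts
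that $m_*>0$.

\begin{theorem}[Positivity of the infimum]\label{Th:Main}
Every $\Omega\in\mathcal C$ satisfies
\begin{equation}\label{Eq:Main}
\J(\Omega)\geq\frac14\max\left\{1,\frac{\diam(\Omega)^2}{\Per(\Omega)}\right\}.
\end{equation}
In particular, $m_*\geq\frac14$.
\end{theorem}

The two collapse theorems of \cite{HMPS} now become consequences. The bound for
planar collapse \cite[Theorem 1.5]{HMPS} is a special case of $\J\geq1/4$, and the
second term in \eqref{Eq:Main} gives \cite[Theorem 1.4]{HMPS}:

\begin{corollary}[Collapse to a segment]\label{Co:Segment}
If $\Omega_k\in\mathcal C$, $\diam(\Omega_k)=1$ and, up to rigid motions,
$\overline{\Omega_k}$ converges to a unit segment in the Hausdorff sense, then
$\J(\Omega_k)\to+\infty$.
\end{corollary}

\subsubsection{Beyond convexity}
A different test field in the same computation allows us to weaken the convexity
assumption. Let $H$ be the sum of the principal curvatures of $\partial\Omega$,
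with the convention that $H>0$ for a ball.

\begin{theorem}[Mean convex cavities]\label{Th:Mean}
Let $\Omega\subset\R^3$ be a bounded domain which is either convex, or smooth
with $H\geq0$ on $\partial\Omega$. Then $\J(\Omega)\geq\pi/6$.
\end{theorem}

\subsection{Plan of the paper}
Section~\ref{Se:Proof} contains the complete proof of Theorem~\ref{Th:Main} and
of its corollary. Section~\ref{Se:Mean}, which is not needed for
Theorem~\ref{Th:Main}, proves Theorem~\ref{Th:Mean}.

\subsection{Bibliographical references}\label{Se:Biblio}

\paragraph{Earlier proofs.}
The closest earlier work is that of Savo \cite{Savo} on the Hodge Laplacian of
convex bodies. In dimension three it shows that $\lmax(\Omega)$ is comparable to
$D_2^{-2}$, where $D_2$ is the middle semi-axis of the John ellipsoid. Lamberti,
Provenzano and Sempio \cite{LPS} pointed out that a perimeter bound follows; this
is the shortest earlier route known to us. The proof in \cite{HMPS} combines a
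version of Savo's lower bound with the Blaschke selection theorem and a separate
study of limits of dimension one, two and three.

Both routes thus rest on the ellipsoid estimate. Its proof
(\cite[Theorem 3.2, Lemmas 5.1 and 5.2]{Savo}, in the form given in
\cite[Proposition 2.4]{HMPS}) starts from the Gaffney inequality, as ours does.
The component of the magnetic field along the longest axis is then shown to have
zero mean on each cross-section, where the Payne--Weinberger inequality \cite{PW}
is applied. The other two components are estimated by an integration by parts,
and the resulting bounds are recombined. Here all of these steps are replaced by
the identity \eqref{Eq:Identity}, and no ellipsoid is needed.

\paragraph{Borrowed ideas.}
Integrating by parts against the coordinates in which the domain is short is the
idea of \cite[Lemma 5.2]{Savo}. A triangle built on a diameter is used in
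\cite{HMPS} to bound the perimeter of domains collapsing to a segment. Our test
field is a cylindrical version of the classical Rellich--Morawetz multiplier
$\E\times x$; see for instance \cite{HMP}. Up to the constant, the intermediate
estimate \eqref{Eq:Cylinder} also follows from the ellipsoid estimate, so the
contribution of Section~\ref{Se:Proof} lies in its proof. The potentials of
Section~\ref{Se:Mean} are planar analogues of the Biot--Savart fields used to
bound helicity and curl eigenvalues \cite{CDG}. The Gaffney inequality under a
mean curvature condition is applied to horn-shaped cavities in \cite{FM}.

\subsection{Conclusion and perspectives}
Our constants are far from the value $2\pi j_{0,1}^2\approx36.3$ conjectured for
$m_*$ in \cite{HMPS}, where $j_{0,1}$ is the first zero of the Bessel function
$J_0$. We do not address this conjecture or the existence of a minimiser.
Theorem~\ref{Th:Mean} raises the question of whether the infimum of $\J$ is the
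same among mean convex cavities as among convex ones.

\section{Existence of a positive infimum: proof of Theorem \ref{Th:Main}}\label{Se:Proof}

\subsection{Preliminary material}
We use three classical facts.

\paragraph{The Gaffney inequality.}
If $\Omega\in\mathcal C$, every $\E\in\mathbf H_0(\curl;\Omega)$ with
$\div\E\in L^2(\Omega)$ belongs to $H^1(\Omega)^3$ and satisfies
$\|\nabla\E\|^2\leq\|\curl\E\|^2+\|\div\E\|^2$. No smoothness of $\partial\Omega$
is required; see \cite[Theorem 2.17]{ABDG}, or \cite[Lemma 3]{Pauly} for this
exact statement. Hence
\begin{equation}\label{Eq:Gaffney}
\mathcal S(\Omega)\subset H^1(\Omega)^3
\qquad\text{and}\qquad
\|\nabla\E\|\leq\|\curl\E\|\quad\text{for all }\E\in\mathcal S(\Omega).
\end{equation}

\paragraph{The Green formula.}
For $\E\in\mathbf H_0(\curl;\Omega)$ and $\W\in\mathbf H(\curl;\Omega)$,
\begin{equation}\label{Eq:Green}
\int_\Omega\E\cdot\curl\W=\int_\Omega\W\cdot\curl\E .
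\end{equation}
For $\E\in C_c^\infty(\Omega)^3$ this is the definition of $\curl\W$, and the
general case follows by density.

\paragraph{Projections.}
If $\Pi$ is the orthogonal projection onto a plane, then
\begin{equation}\label{Eq:Projection}
2\,|\Pi(\Omega)|\leq\Per(\Omega).
\end{equation}
Indeed, each point of $\Pi(\Omega)$ has at least two preimages in
$\partial\Omega$, and $\Pi$ is $1$-Lipschitz, so the area formula gives
\eqref{Eq:Projection}.

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
Let $D:=\diam(\Omega)$. After a rigid motion, we may assume that $0$ and $De_3$
belong to $\overline\Omega$. Set
\[
\X(x):=(x_1,x_2,0),\qquad r:=\sup_{x\in\Omega}|\X(x)|\in(0,D].
\]

\emph{Step 1: one triangle.}
Let $x\in\Omega$ with $\X(x)\neq0$. The open triangle with vertices $0$, $De_3$
and $x$ has area $D|\X(x)|/2$, and it lies in $\Omega$ by convexity. Applying
\eqref{Eq:Projection} to the plane of this triangle gives
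$D|\X(x)|\leq\Per(\Omega)$. Therefore
\begin{equation}\label{Eq:Triangle}
r^2\leq rD\leq\Per(\Omega).
\end{equation}

\emph{Step 2: one integration by parts.}
Let $\E\in\mathcal S(\Omega)$. By \eqref{Eq:Gaffney}, $\E$ and $\E\times\X$
belong to $H^1(\Omega)^3$. Since $\div\E=0$, $\div\X=2$ and
$(\E\cdot\nabla)\X=\E-E_3e_3$, the product rule gives
\[
\curl(\E\times\X)
=\E\div\X-\X\div\E+(\X\cdot\nabla)\E-(\E\cdot\nabla)\X
=\E+E_3e_3+(\X\cdot\nabla)\E .
\]
Taking $\W=\E\times\X$ in \eqref{Eq:Green}, we obtain
\begin{equation}\label{Eq:Identity}
\int_\Omega\left(|\E|^2+E_3^2\right)
=\int_\Omega(\E\times\X)\cdot\curl\E-\int_\Omega\E\cdot(\X\cdot\nabla)\E .
\end{equation}
As $|\X|\leq r$ in $\Omega$, the Cauchy--Schwarz inequality and
\eqref{Eq:Gaffney} yield
\[
\|\E\|^2\leq r\,\|\E\|\left(\|\curl\E\|+\|\nabla\E\|\right)
\leq2r\,\|\E\|\,\|\curl\E\| .
\]
By \eqref{Eq:Rayleigh}, this means that
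\begin{equation}\label{Eq:Cylinder}
\lmax(\Omega)\geq\frac1{4r^2}.
\end{equation}

Thus $\J(\Omega)\geq\Per(\Omega)/(4r^2)$. By \eqref{Eq:Triangle}, we have both
$r^2\leq\Per(\Omega)$ and $r^2\leq\Per(\Omega)^2/D^2$, and \eqref{Eq:Main}
follows.
\end{proof}

\begin{remark}
The choice of the electric field matters for the following reason. The magnetic
boundary condition allows integration by parts against gradients, and the scalar
potential $x_3$ of $e_3$ is large on a long domain. This is why the earlier
proofs treat that component on cross-sections. The electric boundary condition
allows integration by parts against curls, and \emph{every} constant vector has a
vector potential involving only the short coordinates:
$e_1=\curl(x_2e_3)$, $e_2=-\curl(x_1e_3)$ and $2e_3=\curl(x_1e_2-x_2e_1)$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{Co:Segment}]
The set $\Omega_k$ lies in a box with sides $2\delta_k$, $2\delta_k$ and
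$1+2\delta_k$, where $\delta_k\to0$. The perimeter of convex sets is monotone
under inclusion, so $\Per(\Omega_k)\to0$. By \eqref{Eq:Main},
$\J(\Omega_k)\geq1/(4\Per(\Omega_k))\to+\infty$.
\end{proof}

\section{Mean convex cavities: proof of Theorem \ref{Th:Mean}}\label{Se:Mean}

If $\Omega$ is bounded and smooth, every $\E\in\mathcal S(\Omega)$ belongs to
$H^1(\Omega)^3$ and satisfies the classical identity
\[
\|\nabla\E\|^2+\int_{\partial\Omega}H\,|\E|^2\,d\mathcal H^2=\|\curl\E\|^2 ;
\]
see \cite[Section 2]{ABDG}. Hence \eqref{Eq:Gaffney} holds under either
assumption of Theorem~\ref{Th:Mean}. We will use nothing else about the shape of
$\Omega$; note that \eqref{Eq:Green} and \eqref{Eq:Projection} do not require
convexity.

\begin{proof}[Proof of Theorem \ref{Th:Mean}]
Let $\omega\subset\R^2$ be the projection of $\Omega$ onto the $(x_1,x_2)$-plane,
and let
\[
u(y):=\frac1{2\pi}\int_\omega\log|y-z|\,dz .
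\]
In the open set $\omega$, the function $u$ is smooth and $\Delta u=1$. Let
$\rho>0$ be such that $\pi\rho^2=|\omega|$. Among sets of area $|\omega|$, the
integral of $z\mapsto|y-z|^{-1}$ is largest on the disk centred at $y$, so
\[
|\nabla u(y)|\leq\frac1{2\pi}\int_\omega\frac{dz}{|y-z|}
\leq\frac1{2\pi}\int_{|z|<\rho}\frac{dz}{|z|}=\rho .
\]
By \eqref{Eq:Projection}, the smooth field
$\A_3(x):=(-\partial_2u,\partial_1u,0)(x_1,x_2)$ therefore satisfies
$\curl\A_3=e_3$ and $|\A_3|^2\leq\Per(\Omega)/(2\pi)$ in $\Omega$. Permuting the
coordinates cyclically, we obtain smooth fields $\A_1,\A_2,\A_3$ on $\Omega$ with
\[
\curl\A_i=e_i,\qquad
\sum_{i=1}^3|\A_i|^2\leq a^2,\qquad\text{where }a^2:=\frac{3\Per(\Omega)}{2\pi}.
\]

Let $\E\in\mathcal S(\Omega)$ and set $\W:=\sum_iE_i\A_i$. Then
$\curl\W=\E+\sum_i\nabla E_i\times\A_i$, whence $|\W|\leq a|\E|$ and
$|\curl\W-\E|\leq a|\nabla\E|$. In particular $\W\in\mathbf H(\curl;\Omega)$, and
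\eqref{Eq:Green} and \eqref{Eq:Gaffney} give
\[
\|\E\|^2=\int_\Omega\W\cdot\curl\E-\int_\Omega\E\cdot(\curl\W-\E)
\leq2a\,\|\E\|\,\|\curl\E\| .
\]
Consequently $\lmax(\Omega)\geq1/(4a^2)=\pi/(6\Per(\Omega))$.
\end{proof}

\end{document}
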